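\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}_{\infty}}
\newcommand{\MM}{\mathcal{M}_r}
\newcommand{\QM}{\mathcal{Q}_r}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\II}{\mathfrak{I}_w}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
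\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Hyperderivatives of Drinfeld modular forms]{On the hyperderivatives of Drinfeld modular forms of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Serre derivations of every order, in any number of arguments, on Drinfeld modular forms of rank $r$, extending the first order operator of Chen and Gezmi\c{s}. In weights at least $r-1$, we show that they account for all multi-linear differential operators preserving modularity at every level. We further prove that the algebra $\mathcal{M}_r$ of Chen and Gezmi\c{s} has transcendence degree $r^2-1$, as they expected. For $r\geq 3$, however, it is not stable under hyperderivatives, and the ring of quasi-modular forms is not finitely generated.
\end{abstract}
\maketitle

\section{Introduction}

The derivative of an elliptic modular form becomes modular after Serre's correction by the Eisenstein series of weight two. There is such a corrected derivative of each order, and every modular linear differential operator is a combination of them with modular coefficients (see \cite{NSZ}). When these operators are written in terms of ordinary derivatives, their coefficients are quasi-modular forms, which make up a polynomial ring stable under differentiation.

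Much of this holds for Drinfeld modular forms of rank two, once iterated derivatives are replaced by hyperderivatives. The first order operator is due to Gekeler \cite[\S8]{Gek88} and Rankin--Cohen operators to Uchino and Satoh \cite{US98}. Bosser and Pellarin \cite{BP08,BP09} found higher Serre operators and the ring of quasi-modular forms; see also \cite{CG23}. In arbitrary rank $r$, Chen and Gezmi\c{s} \cite{CG22} constructed a Serre derivation of order one in exactly $r-1$ arguments. To our knowledge, no Serre derivation of higher order was available for $r\geq3$. In the present paper we construct and classify such operators, and we study the ring in which their coefficients lie.

We begin with some notation. Let $q$ be a power of a prime $p$, $A=\mathbb{F}_q[\theta]$, $K=\mathbb{F}_q(\theta)$ and $K_\infty=\mathbb{F}_q((1/\theta))$, with $|\theta|=q$. Let $\CC$ be the completed algebraic closure of $K_\infty$. Fix $r\geq2$ and put $n:=r-1$. The Drinfeld period domain $\Omega^r$ consists of the vectors $z=(z_1,\dots,z_n,1)^{\tr}\in\CC^r$ with $K_\infty$-linearly independent entries. The group $\Gamma(1):=\GL_r(A)$ acts on it by $\gamma z=j(\gamma,z)\,\gamma\cdot z$, where $j(\gamma,z)$ is the last entry of $\gamma z$. We write $J(\gamma,z)\in\GL_n(\CC)$ for the Jacobian matrix of $z\mapsto\gamma\cdot z$. For a congruence subgroup $\Gamma\leqslant\Gamma(1)$, let $M_k^m(\Gamma)$ be the space of Drinfeld modular forms of weight $k$ and type $m$ \cite{BBP18}. Let $g_1,\dots,g_n,g_r=\Delta$ be the coefficient forms and $h$ the $h$-function of Gekeler \cite{Gek17}.

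The \emph{hyperderivatives} of a rigid analytic function $f$ are defined by
\[
f(z+X)=\sum_{\alpha\in\ZZ_{\geq0}^n}\partial^\alpha f(z)X^\alpha,\qquad X=(X_1,\dots,X_n)^{\tr},
\]
where $X$ is added to the first $n$ entries of $z$. We write $\partial_l^{(d)}$ for the hyperderivative of order $d$ in $z_l$ alone, and $\partial_l:=\partial_l^{(1)}$. The false Eisenstein series $E_l:=\partial_l\Delta/\Delta$ form a row vector $E=(E_1,\dots,E_n)$. Let $\Pol_d$ be the space of homogeneous polynomials of degree $d$ in $X$, on which $\sigma\in\GL_n$ acts by $X\mapsto\sigma^{-1}X$. For $k\in\ZZ$, we define $\cD_k^{(d)}f:\Omega^r\to\Pol_d$ by
\begin{equation}\label{E:serre}
(1-EX)^{-k}f\Big(z+\frac{X}{1-EX}\Big)=\sum_{d\geq0}\cD_k^{(d)}f(z;X).
\end{equation}
This is a several variable analogue of the canonical higher Serre derivatives of \cite{NSZ}. For example, $\cD_k^{(1)}f=\sum_l(\partial_lf+kE_lf)X_l$.

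For $\bd=(d_1,\dots,d_s)$, let $V_\bd$ be the dual of $\Pol_{d_1}\otimes\dots\otimes\Pol_{d_s}$. Given weights $k_1,\dots,k_s$ and a rigid analytic map $\Phi:\Omega^r\to V_\bd$, we set
\[
\D_\Phi(f_1,\dots,f_s):=\big\langle\Phi,\ \cD_{k_1}^{(d_1)}f_1\otimes\dots\otimes\cD_{k_s}^{(d_s)}f_s\big\rangle .
\]
For a rational representation $V$ of $\GL_n$, let $M_\kappa^\mu(V)$ be the space of rigid analytic maps $\Phi:\Omega^r\to V$ which are holomorphic at infinity (see \S\ref{S:vector}) and satisfy
\[
\Phi(\gamma\cdot z)=j(\gamma,z)^\kappa\det(\gamma)^{-\mu}J(\gamma,z)\Phi(z),\qquad\gamma\in\Gamma(1).
\]
Our main result is the following.

\begin{theorem}\label{T:main}
Let $s\geq1$, $k_1,\dots,k_s\in\ZZ_{\geq0}$, $\kappa\in\ZZ$ and $m_1,\dots,m_s,\mu\in\ZZ/(q-1)\ZZ$. Put $k:=\kappa+\sum k_i$ and $m:=\mu+\sum m_i$.
\begin{itemize}
\item[(i)] For $\Phi\in M_\kappa^\mu(V_\bd)$ and congruence subgroups $\Gamma_1,\dots,\Gamma_s$, the operator $\D_\Phi$ maps $\prod_iM_{k_i}^{m_i}(\Gamma_i)$ into $M_k^m(\bigcap_i\Gamma_i)$.
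\item[(ii)] If $\sum d_i=n\ell$ with $\ell\geq1$, then every $\SL_n$-invariant vector $I\in V_\bd$ is a constant element of $M_{r\ell}^\ell(V_\bd)$, and $\D_I$ sends modular forms to cusp forms.
\item[(iii)] Assume that $k_i\geq r-1$ for all $i$. Let
\[
\mathcal{P}(f_1,\dots,f_s)=\sum_{\boldsymbol\alpha}b_{\boldsymbol\alpha}\,\partial^{\alpha(1)}f_1\cdots\partial^{\alpha(s)}f_s
\]
be a finite sum with arbitrary rigid analytic coefficients $b_{\boldsymbol\alpha}$. If $\mathcal{P}$ maps $\prod_iM_{k_i}^{m_i}(\Gamma)$ into $M_k^m(\Gamma)$ for every congruence subgroup $\Gamma$, then $\mathcal{P}=\sum_\bd\D_{\Phi_\bd}$ for unique $\Phi_\bd\in M_\kappa^\mu(V_\bd)$.
\end{itemize}
\end{theorem}

The operator of \cite[Thm.~1.1]{CG22}, which we denote by $\D$, is the case $s=n$, $\bd=(1,\dots,1)$, $I=\det$ of (ii). More generally, consider the $\ell$-th power of Cayley's operator $\det(\partial/\partial X_{il})$ as an integral linear form on $\Pol_\ell^{\otimes n}$. Dividing it by its content and reducing modulo $p$ gives a non-zero invariant. Thus for every $\ell\geq 1$ there is a Serre derivation of order $\ell$ in each of $n$ arguments, which raises the total weight by $r\ell$. The place of $\D$ among all our operators is described by the next result.

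\begin{corollary}\label{C:alt}
Let $s\leq n$ and let $\Phi\in M_\kappa^\mu(V_{(1,\dots,1)})$ be alternating. Then $\D_\Phi$ is a linear combination of the operators $(f_1,\dots,f_s)\mapsto\D(f_1,\dots,f_s,g_{i_1},\dots,g_{i_{n-s}})$, $1\leq i_1<\dots<i_{n-s}\leq n$, whose coefficients are modular forms for $\Gamma(1)$.
\end{corollary}

We next turn to the algebra
\[
\MM:=\CC[g_i,\ h,\ \partial_lg_i,\ E_l\mid1\leq i,l\leq n],
\]
which is stable under the $\partial_l$ by \cite[Thm.~1.6]{CG22}. Two expectations are stated in \cite[Rem.~1.7]{CG22}: that $\MM$ has transcendence degree $r^2-1$, and that it is the ring of quasi-modular forms, once these are defined. We confirm the first.

\begin{theorem}\label{T:poly}
The algebra $\MM$ is the polynomial ring in the $r^2-1$ functions $g_i$, $E_l$ and $Q_{il}:=\partial_lg_i-g_iE_l$, where $1\leq i,l\leq n$. Moreover, $z_1,\dots,z_n$ are algebraically independent over $\MM$.
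\end{theorem}

In \S\ref{S:vector} we define the ring $\QM$ of quasi-modular forms. It consists of the coordinates of vector-valued modular forms attached to representations of a parabolic subgroup of $\GL_r$. The second expectation then holds after inverting $h$, but fails as stated for every $r\geq3$.

\begin{theorem}\label{T:quasi}
The following statements hold.
\begin{itemize}
\item[(i)] The ring of quasi-modular forms meromorphic at infinity is $\MM[1/h]$. We have $\MM\subseteq\QM\subseteq\MM[1/h]$ and $\mathcal{Q}_2=\mathcal{M}_2$. Both $\QM$ and $\MM[1/h]$ are stable under all hyperderivatives.
\item[(ii)] A non-zero ideal of $\QM$ which is stable under all hyperderivatives contains a power of $h$.
\item[(iii)] Let $r\geq3$. Then $\partial_l^{(q)}E_i\notin\MM$ for all $1\leq i,l\leq n$. Furthermore, no finitely generated subalgebra of $\QM$ contains all the hyperderivatives of a non-constant modular form for $\Gamma(1)$. In particular, $\QM$ is not finitely generated.
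\end{itemize}
\end{theorem}

For $r=2$, part (i) is contained in \cite[Thms.~1 and 2]{BP08}, and part (ii) is \cite[Cor.~4]{BP08} when $q\neq2,3$. The first assertion of (iii) involves no definition of quasi-modularity: it shows that $\MM$ is too small for any notion which is preserved by hyperderivatives.

\begin{remark}
Theorem \ref{T:main}(iii) fails if some $k_i$ is zero, since forms of weight zero are constant. We do not settle the weights $0<k_i<r-1$. Proposition \ref{P:frame} gives an explicit basis of the module $\bigoplus_{\kappa,\mu}M_\kappa^\mu(V)$ after inverting $h$, but we do not give generators of the module itself for general $V$.
\end{remark}

The paper is organized as follows. In \S2, we collect the facts we use. In \S3, we study growth at infinity and vector-valued forms. In \S4, we prove Theorem \ref{T:main} and Corollary \ref{C:alt}. In \S5, we prove Theorems \ref{T:poly} and \ref{T:quasi}.

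\section{Preliminaries and background}

\subsection{Drinfeld modular forms}
The space $\Omega^r$ is smooth and connected, so the identity theorem holds on it. We put $(f|_{k,m}\gamma)(z):=\det(\gamma)^mj(\gamma,z)^{-k}f(\gamma\cdot z)$. A \emph{weak modular form} for $\Gamma$ is a rigid analytic function fixed by this action of $\Gamma$.

Write $z=(z_1,w)$ with $w\in\Omega^{r-1}$, and let $e_w$ be the exponential function of the lattice $A^nw$. It is rigid analytic on $\CC\times\Omega^{r-1}$ \cite[Prop.~4.7]{BBP18}. We have $e_w(az_1)=\phi^w_a(e_w(z_1))$ for $0\neq a\in A$, where $\phi_a^w$ is an $\mathbb{F}_q$-linear polynomial of degree $|a|^n$. For $0\neq\nn\in A$, set $u_\nn:=e_w(z_1/\nn)^{-1}$ and $u:=u_1$. A weak modular form for the principal congruence subgroup $\Gamma(\nn)$ has an expansion
\begin{equation}\label{E:exp}
f=\sum_{i\in\ZZ}f_i(w)u_\nn^i
\end{equation}
with rigid analytic $f_i$. It converges on a neighborhood of infinity, uniformly on affinoid subsets \cite[Prop.~5.4]{BBP18}. A weak modular form $f$ for $\Gamma\supseteq\Gamma(\nn)$ is a modular form (resp.\ a cusp form) if and only if, for every $\delta\in\Gamma(1)$, only indices $i\geq0$ (resp.\ $i>0$) occur in the expansion of $f|_{k,m}\delta$. Translates of modular forms by $\GL_r(K)$ are modular for the conjugate group \cite[Props.~5.14 and 6.6]{BBP18}.

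The algebra of modular forms for $\Gamma(1)$ is $\bM:=\CC[g_1,\dots,g_n,h]$ \cite[Thm.~17.5]{BBP18}. The form $g_i$ has weight $q^i-1$ and type $0$. The form $h$ has weight $1+q+\dots+q^n$ and type $1$, it vanishes nowhere, and $h^{q-1}$ is a constant multiple of $\Delta$ \cite{Gek17}. Its $u$-expansion starts with a non-zero term of index one \cite[\S6]{BB17}. With $\Eis_k(z):=\sum_{0\neq a\in A^r}(az)^{-k}$, and $g_i:=0$ for $i>r$, we have for all $i\geq1$ \cite[(2.10)]{Gek88}
\begin{equation}\label{E:rec}
g_i=(\theta^{q^i}-\theta)\Eis_{q^i-1}+\sum_{k=1}^{i-1}\Eis_{q^k-1}g_{i-k}^{q^k}.
\end{equation}

We extend a function $f$ regarded in weight $k$ to the cone $\widetilde\Omega^r:=\{\omega=\omega_rz\mid\omega_r\in\CC^\times,\ z\in\Omega^r\}$ by $f(\omega):=\omega_r^{-k}f(z)$. By Drinfeld's uniformization theorem \cite{Dri74}, $(g_1,\dots,g_n,\Delta)$ takes every value of $\CC^n\times\CC^\times$ on the cone. Since $h(\gamma\omega)=\det(\gamma)^{-1}h(\omega)$, the map
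\begin{equation}\label{E:onto}
(g_1,\dots,g_n,h):\widetilde\Omega^r\to\CC^n\times\CC^\times
\end{equation}
is surjective as well.

\subsection{The automorphy factor}
Let $U(z)$ be the identity matrix with its last column replaced by $z$. Let $\mathsf{P}\subset\GL_r$ be the stabilizer of the last coordinate axis. Abbreviate $j=j(\gamma,z)$ and $J=J(\gamma,z)$, and let $\mathbf{c}$ consist of the first $n$ entries of the last row of $\gamma$. Direct multiplication gives
\begin{equation}\label{E:J}
\bJ(\gamma,z):=U(\gamma\cdot z)^{-1}\gamma U(z)=\begin{pmatrix}jJ&0\\ \mathbf{c}&j\end{pmatrix}\in\mathsf{P},\qquad\text{so}\quad\det J=\det(\gamma)j^{-r}.
\end{equation}
Let $Q:=(Q_{il})$, so that $Q_{il}=\Delta\,\partial_l(g_i/\Delta)$. Differentiating the functional equations of $\Delta$ and $g_i/\Delta$ yields, for $\gamma\in\Gamma(1)$,
\begin{equation}\label{E:EQ}
E(\gamma\cdot z)J=E(z)-\mathbf{c}/j,\qquad Q(\gamma\cdot z)J=\diag(j^{q-1},\dots,j^{q^n-1})Q(z).
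\end{equation}
Equivalently,
\begin{equation}\label{E:Pi}
\Pi(\gamma\cdot z)\bJ(\gamma,z)=t(j)\Pi(z),\quad\text{where }\Pi:=\begin{pmatrix}Q&0\\E&1\end{pmatrix},\quad t(j):=\diag(j^q,\dots,j^{q^n},j).
\end{equation}
By \cite[Cor.~1.5]{CG22}, $\det Q=c_0h$ for some $c_0\in\CC^\times$. Hence $\Pi$ takes values in $\mathsf{P}$, and $\MM=\CC[g_i,E_l,Q_{il}]$.

\section{Behavior at infinity}

\subsection{The order at infinity}
For $w\in\Omega^{r-1}$, the \emph{vertical line} over $w$ is
\[
\II:=\{z_1\in\CC^\times\mid|z_1+aw|\geq|z_1|\text{ for all }a\in K_\infty^n\}.
\]
Let $B$ be a closed polydisk around $w$, so small that $|aw'-aw|<|aw|$ for all $w'\in B$ and $0\neq a\in K_\infty^n$. For $R>0$, we call $\{z_1\in\II\mid|z_1|\geq R\}\times B$ a \emph{strip} around $w$. On a strip we have $|z_1+aw'|=\max\{|z_1|,|aw|\}$. Thus the strip lies in $\Omega^r$, in a neighborhood of infinity when $R$ is large, and it is the union of the polydisks
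\[
B(z_1):=\{z_1'\mid|z_1'-z_1|\leq|z_1|/q\}\times B.
\]
By the product formula for $e_{w'}$, the value $|u_\nn|$ on a strip depends only on $|z_1|$, and it tends to zero with $1/|z_1|$.

For a rigid analytic function $f$, we define
\[
\ord f:=\sup\{\nu\in\mathbb{R}\mid|f|\,|u|^{-\nu}\text{ is bounded on some strip around each }w\}.
\]
Clearly $\ord(f+f')\geq\min\{\ord f,\ord f'\}$ and $\ord(ff')\geq\ord f+\ord f'$. The order of a vector is the least order of its coordinates.

\begin{lemma}\label{L:cauchy}
If $f=O(|u|^\nu)$ on a strip, then $\partial^\alpha f=O(|z_1|^{-\alpha_1}|u|^\nu)$ on it. In particular $\ord\partial^\alpha f\geq\ord f$. Moreover, $z_1E_1,E_2,\dots,E_n$ are bounded on every strip.
\end{lemma}
\begin{proof}
Apply Cauchy's inequalities on $B(z_1)$, where $|u|$ is constant. For the last assertion, note that $|\Delta|$ is also constant on $B(z_1)$, because $\Delta$ has no zero.
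\end{proof}

\begin{lemma}\label{L:order}
Let $f\neq0$ be a weak modular form for $\Gamma(\nn)$ with expansion \eqref{E:exp}, and let $i_0:=\inf\{i\mid f_i\neq0\}\geq-\infty$.
\begin{itemize}
\item[(i)] We have $\ord f=i_0|\nn|^{-n}$. If $i_0$ is finite, then $f=O(|u_\nn|^{i_0})$ on a strip around each $w$. If $f$ tends to zero along every vertical line, then $i_0>0$.
\item[(ii)] If $i_0$ is finite, then $\ord(fF)=\ord f+\ord F$ for every rigid analytic $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $1/u=\phi_\nn^w(1/u_\nn)$, on a strip with $R$ large $|u|$ is a constant multiple of $|u_\nn|^{|\nn|^n}$. The upper bound for $|f|$ follows from the uniform convergence of \eqref{E:exp}.

Conversely, $\II$ contains each circle $|z_1|=\rho$ with $\rho\in|\CC^\times|$ not of the form $|aw|$. Such $\rho$ can be taken arbitrarily large. The entire function $e_w$ maps closed disks around zero onto closed disks, and their open subdisks into the corresponding open subdisks. Hence $u_\nn$ maps the circle onto a circle $|u_\nn|=\rho'$. By Cauchy's inequalities, $|f_i(w)|\rho'^{\,i}$ is at most the supremum of $|f(\cdot,w)|$ on the circle. Letting $\rho\to\infty$ proves the rest of (i).

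For (ii), suppose that $fF=O(|u|^\nu)$ on a strip. Choose $w'\in B$ with $f_{i_0}(w')\neq0$. For large $|z_1|$, the value $|f(z_1,w')|$ is a positive constant times $|u|^{\ord f}$. The supremum norm on the polydisk $B(z_1)$ is multiplicative, so $F=O(|u|^{\nu-\ord f})$. This gives one inequality, and the other is clear.
\end{proof}

In particular $\ord h=1$, and a weak modular form for $\Gamma(1)$ of order $>-\infty$ lies in $\bM[1/h]$. Elements of $\MM$ are bounded on suitable strips, and elements of $\MM[1/h]$ have order $>-\infty$.

\subsection{Vector-valued and quasi-modular forms}\label{S:vector}
Let $\rho:\mathsf{P}\to\GL(V)$ be a finite-dimensional rational representation over $\CC$. A \emph{$\rho$-form} is a rigid analytic map $\Phi:\Omega^r\to V$ with
\[
\Phi(\gamma\cdot z)=\rho(\bJ(\gamma,z))\Phi(z),\qquad\gamma\in\Gamma(1).
\]
We say that $\Phi$ is \emph{holomorphic} (resp.\ \emph{meromorphic}) \emph{at infinity} if $\ord\Phi\geq0$ (resp.\ $\ord\Phi>-\infty$). For scalar forms this is the usual notion, by Lemma \ref{L:order}. If $\rho_0$ is a representation of $\GL_n$ on $V$, then $M_\kappa^\mu(V)$ is the space of forms holomorphic at infinity for the representation
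\[
\sigma=\begin{pmatrix}a&0\\ \mathbf{c}&j\end{pmatrix}\mapsto j^\kappa\det(\sigma)^{-\mu}\rho_0(a/j).
\]

A \emph{quasi-modular form} is a function $\xi(\Phi)$, where $\xi\in V^*$ and $\Phi$ is a $\rho$-form holomorphic at infinity, for some $\rho$. Taking direct sums and tensor products shows that these functions form a $\CC$-algebra $\QM$. Quasi-modular forms meromorphic at infinity are defined in the same way.

\begin{proposition}\label{P:frame}
Choose a basis of $V$ in which $\rho(t(j))=\diag(j^{\kappa_1},j^{\kappa_2},\dots)$. The $\rho$-forms meromorphic at infinity are exactly the maps $\rho(\Pi)^{-1}\mathbf{m}$, where the $i$-th entry of $\mathbf{m}$ is an element of $\bM[1/h]$ of weight $\kappa_i$ and type $0$.
\end{proposition}
\begin{proof}
By \eqref{E:Pi}, $\Phi$ is a $\rho$-form if and only if $\mathbf{m}:=\rho(\Pi)\Phi$ satisfies $\mathbf{m}(\gamma\cdot z)=\rho(t(j))\mathbf{m}(z)$. The entries of $\rho(\Pi)^{\pm1}$ lie in $\MM[1/h]$. Hence $\ord\Phi>-\infty$ if and only if $\ord\mathbf{m}>-\infty$.
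\end{proof}

For $\rho_0$ as above, it follows that the columns of $\rho_0(Q)^{-1}$, in a weight basis of $V$, form a basis of the $\bM$-module $\bigoplus_{\kappa,\mu}M_\kappa^\mu(V)$ after inverting $h$.

\subsection{Asymptotics on a vertical line}
Fix $w$, and let $z_1\to\infty$ in $\II$. We write $f\sim f'$ if $f/f'\to1$. Since $\CC$ is perfect, $u^\nu$ makes sense for $\nu\in\ZZ[1/p]$. For $y=(y_2,\dots,y_n)\in\CC^{n-1}$, let $\iota(y)\in\mathsf{P}$ be the identity matrix with its first row replaced by $(1,y_2,\dots,y_n,0)$. The use of $q$-adic digits in the next proof is modeled on the tame series of Pellarin \cite{Pel19}.

\begin{proposition}\label{P:asym}
The following statements hold.
\begin{itemize}
\item[(i)] Each $f\in\MM[1/h]$ either vanishes for all large $z_1\in\II$, or satisfies $f\sim cu^\nu$ with $c\in\CC^\times$ and $\nu\in\ZZ[1/p]$.
\item[(ii)] If $\Phi$ is a $\rho$-form holomorphic at infinity, then $\Phi=\Phi_\infty+O(|u|^\delta)$ on $\II$ for some $\delta>0$ and some $\Phi_\infty\in V$. The vector $\Phi_\infty$ is fixed by every $\rho(\iota(y))$.
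\end{itemize}
\end{proposition}
\begin{proof}
Write $e=e_w$. For $2\leq l\leq n$, let $x_l:=-\partial_le_w$, an $\mathbb{F}_q$-linear entire function of $z_1$. Let $\mathcal{L}$ be the field of convergent Laurent series in $u$ with finite principal part. We have $\partial_1u=-u^2$ and $\partial_lu=u^2x_l$. Differentiating \eqref{E:exp} shows that $\MM[1/h]$ restricts on $\II$ to a subring of $\mathcal{L}[x_2,\dots,x_n]$. We prove (i) for the latter ring.

Let $\mathcal{W}_0$ be the $\CC$-span of the $e^{q^i}$, $i\geq0$, and let $\mathcal{W}$ be the span of $\mathcal{W}_0$ and the $x_l^{q^i}$. All elements of $\mathcal{W}$ vanish on $A$, because $e_{w'}$ does so for every $w'$. We claim that each non-zero $\psi\in\mathcal{W}$ satisfies
\begin{equation}\label{E:tame}
\psi\sim cu^{-q^d}\quad\text{for some }c\in\CC^\times\text{ and }d\in\ZZ.
\end{equation}
Put $(T\psi)(z_1):=\psi(\theta z_1)$. The relation $e(\theta z_1)=\phi^w_\theta(e(z_1))$ and its derivative in $z_l$ give $T\mathcal{W}_0\subseteq\mathcal{W}_0$ and $(T-\theta^{q^i})x_l^{q^i}\in\mathcal{W}_0$. So there are a monic polynomial $\chi=\sum_{i\leq b}\chi_iT^i$ of degree $b\geq1$ and an $\mathbb{F}_q$-linear polynomial $H$ with $\chi(T)\psi=H(e)$. If $H=0$, comparing power series coefficients shows that $\psi$ is a polynomial. As it vanishes on $A$, it is zero. Hence $H\neq0$, and
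\begin{equation}\label{E:psi}
\psi(z_1)=H(e(z_1/\theta^b))-\sum_{i=1}^b\chi_{b-i}\,\psi(z_1/\theta^i).
\end{equation}
The set $\II$ is stable under division by $\theta$. On it, $\beta(z_1):=|H(e(z_1/\theta^b))|$ tends to infinity, and $\beta(z_1/\theta)/\beta(z_1)\to0$. Since $\psi$ is bounded on bounded sets, \eqref{E:psi} gives $\psi=O(\beta)$ by induction on $\lfloor\log_q|z_1|\rfloor$. The sum in \eqref{E:psi} is therefore $o(\beta)$, and $\psi\sim H(e(z_1/\theta^b))$. Finally, $u^{-1}=\phi^w_{\theta^b}(e(z_1/\theta^b))\sim c'e(z_1/\theta^b)^{q^{nb}}$ with $c'\neq0$. This proves \eqref{E:tame}.

Starting from $\mathcal{W}_0$, adjoin the generators of $\mathcal{W}$ one at a time. By \eqref{E:tame}, we may subtract earlier basis vectors from a new generator until it vanishes or its exponent $d$ is new. This takes finitely many steps, since each step lowers $d$. We obtain
\[
\mathcal{W}=\mathcal{W}_0\oplus\bigoplus_{d\in S}\CC\psi_d,\qquad S\subseteq\ZZ_{<0},\quad\psi_d\sim u^{-q^d}.
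\]
Now $\mathcal{W}_0\subset\mathcal{L}$ and $\psi_d^q\in\mathcal{W}$. By induction on the total degree, every polynomial in the $\psi_d$ over $\mathcal{L}$ is an $\mathcal{L}$-linear combination of monomials $\prod\psi_d^{i_d}$ with $0\leq i_d<q$. The exponents $\sum i_dq^d$ of these monomials are distinct modulo $\ZZ$. So in a non-trivial combination one term dominates all the others, which proves (i).

For (ii), the coordinates of $\Phi$ lie in $\MM[1/h]$ by Proposition \ref{P:frame}, and their exponents in (i) are non-negative. Hence $\Phi$ has a limit $\Phi_\infty$. Applying (i) to $\Phi-\Phi_\infty$ gives $\delta$. For $a\in A^{n-1}$ we have $\bJ(\iota(a),z)=\iota(a)$, and $\iota(a)$ translates $z_1$ by a constant, preserving the large elements of $\II$. Passing to the limit in the functional equation gives $\rho(\iota(a))\Phi_\infty=\Phi_\infty$. As $A^{n-1}$ is Zariski dense in $\CC^{n-1}$, we are done.
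\end{proof}

\section{The differential operators $\D_\Phi$}

\subsection{Functional equations and jets}
Expanding \eqref{E:serre} gives
\begin{equation}\label{E:explicit}
\cD_k^{(d)}f=\sum_{i=0}^d\binom{k+d-1}{i}(EX)^i\sum_{|\alpha|=d-i}\partial^\alpha f\,X^\alpha .
\end{equation}
Thus the coefficients of the $\cD_k^{(d)}f$ are obtained from the $\partial^\alpha f$ by a unitriangular matrix with entries in $\CC[E_1,\dots,E_n]$. The series \eqref{E:serre} is multiplicative, so we also have the Leibniz rule
\[
\cD_{k+k'}^{(d)}(ff')=\sum_{i=0}^d\cD_k^{(i)}f\cdot\cD_{k'}^{(d-i)}f'.
\]

\begin{lemma}\label{L:cov}
For every rigid analytic $f$ and $\gamma\in\Gamma(1)$, we have
\[
\cD_k^{(d)}(f|_{k,m}\gamma)(z;X)=\det(\gamma)^mj^{-k}\,\cD_k^{(d)}f(\gamma\cdot z;JX).
\]
\end{lemma}
\begin{proof}
Put $\lambda_z(X):=\binom{X}{0}-(E(z)X)z$ and extend $f$ to the cone in weight $k$. Then the series \eqref{E:serre} is $f(z+\lambda_z(X))$. By \eqref{E:J} and \eqref{E:EQ},
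\[
\gamma\lambda_z(X)=j\binom{JX}{0}+(\mathbf{c}X-jE(z)X)\,\gamma\cdot z=j\lambda_{\gamma\cdot z}(JX).
\]
The extension of $f|_{k,m}\gamma$ to the cone is $\omega\mapsto\det(\gamma)^mf(\gamma\omega)$. Its value at $z+\lambda_z(X)$ is therefore $\det(\gamma)^mj^{-k}f(\gamma\cdot z+\lambda_{\gamma\cdot z}(JX))$, as desired.
\end{proof}

For any rigid analytic $\Phi:\Omega^r\to V_\bd$, put $(\Phi|\gamma)(z):=\det(\gamma)^\mu j^{-\kappa}J^{-1}\Phi(\gamma\cdot z)$. With $k$ and $m$ as in Theorem \ref{T:main}, Lemma \ref{L:cov} gives
\begin{equation}\label{E:cov}
\D_\Phi(f_1,\dots,f_s)|_{k,m}\gamma=\D_{\Phi|\gamma}(f_1|_{k_1,m_1}\gamma,\dots,f_s|_{k_s,m_s}\gamma).
\end{equation}

By the \emph{$d$-jet} of $f$ at a point, we mean the values $\partial^\alpha f$ there for $|\alpha|\leq d$.

\begin{lemma}\label{L:jets}
Let $k\geq n$. Any $d$-jets prescribed at finitely many distinct points of $\Omega^r$ are the jets of a modular form of weight $k$ for some $\Gamma(\nn)$.
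\end{lemma}
\begin{proof}
The attainable jets form a subspace of a finite-dimensional space, hence a closed subspace. For $0\neq b\in A^r$ and $\deg\nn$ large, the series $\sum_{a\equiv b\bmod\nn}(az)^{-1}$ is a modular form of weight one for $\Gamma(\nn)$ \cite[Prop.~13.3]{BBP18}. As $\deg\nn\to\infty$, it tends to $(bz)^{-1}$ uniformly on small polydisks. Multiply $k$ such series, taking $b=(0,\dots,0,1)$ in $k-n$ of them. We see that the jets of $\prod_{l=1}^n(z_l-b_l)^{-1}$ are attainable for all $b_l\in A$.

Let $P\in\CC[x]$ have no root in $A$. By partial fractions, any $\deg P$ distinct functions $(x-b)^{-1}$ with $b\in A$ span $\CC[x]/(P)$. Let $P_l$ vanish to order $d+1$ at the $l$-th coordinates of the given points, and nowhere else. Then the products above span $\bigotimes_l\CC[z_l]/(P_l)$, which surjects onto the space of jets.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
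(i) By \eqref{E:cov}, $F:=\D_\Phi(f_1,\dots,f_s)$ is a weak modular form for $\bigcap\Gamma_i$, and $F|\delta=\D_\Phi(f_1|\delta,\dots,f_s|\delta)$ for all $\delta\in\Gamma(1)$. Each $f_i|\delta$ has non-negative order. By \eqref{E:explicit} and Lemma \ref{L:cauchy}, so does $F|\delta$. Lemma \ref{L:order}(i) shows that $F$ is a modular form.

(ii) A scalar $c$ acts on $V_\bd$ by $c^{n\ell}$. Hence $\sigma I=\det(\sigma)^\ell I$ for all $\sigma\in\GL_n$, and $I\in M_{r\ell}^\ell(V_\bd)$ by \eqref{E:J}. Taking $\sigma$ diagonal, we see that $I$ vanishes on $X^{\alpha(1)}\otimes\dots\otimes X^{\alpha(s)}$ unless $\sum\alpha(i)=(\ell,\dots,\ell)$.

The forms $f_i|\delta$ are bounded on a strip around each $w$. By \eqref{E:explicit} and Lemma \ref{L:cauchy}, the coefficient of $X^\alpha$ in $\cD_{k_i}^{(d_i)}(f_i|\delta)$ is $O(|z_1|^{-\alpha_1})$ there. Thus $\D_I(f_1,\dots,f_s)|\delta=O(|z_1|^{-\ell})$. By Lemma \ref{L:order}(i), $\D_I(f_1,\dots,f_s)$ is a cusp form.

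(iii) By the unitriangularity of \eqref{E:explicit}, we can write $\mathcal{P}=\sum_\bd\D_{\Phi_\bd}$ with unique rigid analytic maps $\Phi_\bd$. Their coordinates are combinations of the $b_{\boldsymbol\alpha}$ with coefficients in $\CC[E_1,\dots,E_n]$. Let $d$ bound the order of $\mathcal{P}$ in each argument.

We first prove the functional equation. The group $\Gamma(1)$ is generated by the elementary transvections and the matrices $\diag(\zeta,1,\dots,1)$ with $\zeta\in\mathbb{F}_q^\times$. Let $\gamma$ be one of these generators. The group $\langle\gamma\rangle$ is finite. It acts freely on $\Omega^r$, because its non-trivial elements are non-scalar and have their eigenvalues in $\mathbb{F}_q$.

Fix $z$, and prescribe a $d$-jet at $z$ for each $i$. By Lemma \ref{L:jets}, there is a form $f_i'$ of weight $k_i$ with this jet at $z$ and with zero $d$-jet at the other points of $\langle\gamma\rangle\cdot z$. The sum $f_i:=\sum_{\delta\in\langle\gamma\rangle}f_i'|_{k_i,m_i}\delta$ has the prescribed jet at $z$. It lies in $M_{k_i}^{m_i}(\Gamma)$, where $\Gamma$ is generated by $\gamma$ and a suitable $\Gamma(\nn)$. The hypothesis and \eqref{E:cov} now give
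\[
\sum_\bd\D_{\Phi_\bd|\gamma-\Phi_\bd}(f_1,\dots,f_s)(z)=0.
\]
Since $z$ and the jets were arbitrary, $\Phi_\bd|\gamma=\Phi_\bd$ for all $\bd$.

It remains to show that $\ord b_{\boldsymbol\alpha}\geq0$. By Lemma \ref{L:jets}, for each $i$ there are modular forms $f_{i,\beta}$, $|\beta|\leq d$, of weight $k_i$ for a common $\Gamma(\nn)$, such that
\[
W_i:=\det(\partial^\alpha f_{i,\beta})_{|\alpha|,|\beta|\leq d}\neq0.
\]
The determinant is unchanged if the $\partial^\alpha f_{i,\beta}$ are replaced with the coefficients of $\cD_{k_i}^{(0)}f_{i,\beta},\dots,\cD_{k_i}^{(d)}f_{i,\beta}$. The determinant of a representation of $\GL_n$ is a power of $\det$. So Lemma \ref{L:cov} shows that $W_i$ is a weak modular form for $\Gamma(\nn)$, and $0\leq\ord W_i<\infty$.

Apply $\mathcal{P}$ to all tuples $(f_{1,\beta(1)},\dots,f_{s,\beta(s)})$ and solve for $b_{\boldsymbol\alpha}$ by Cramer's rule. This expresses $W_1\cdots W_s\,b_{\boldsymbol\alpha}$ as a polynomial in modular forms and their hyperderivatives, so its order is non-negative. By Lemma \ref{L:order}(ii),
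\begin{equation}\label{E:wr}
\ord b_{\boldsymbol\alpha}\geq-\sum_i\ord W_i.
\end{equation}
For $0\neq a\in A$, the functions $f_{i,\beta}(z_1/a,w)$ are modular forms of weight $k_i$ for $\Gamma(a\nn)$. Their determinant is a non-zero constant times $W_i(z_1/a,w)$, which has order $|a|^{-n}\ord W_i$ by Lemma \ref{L:order}(i). Using these forms in \eqref{E:wr} and letting $\deg a\to\infty$, we obtain $\ord b_{\boldsymbol\alpha}\geq0$. \qed

\begin{proof}[Proof of Corollary \ref{C:alt}]
We regard $\Phi$ as taking values in $\bigwedge^s\CC^n$. Let $v_1,\dots,v_n$ be the standard basis. Then $\iota(y)$ fixes $v_1$ and sends $v_l$ to $v_l+y_lv_1$ for $l\geq2$. So the fixed vectors of all the $\iota(y)$ lie in $v_1\wedge\bigwedge^{s-1}\CC^n$. By Proposition \ref{P:asym}(ii), $\Phi$ tends to such a vector along each vertical line.

The coefficients of $\cD^{(1)}_{q^i-1}g_i$ are $Q_{i1},\dots,Q_{in}$. They are bounded, and $Q_{i1}\to0$ by Lemma \ref{L:cauchy}. Hence, for each $s$-element subset $S\subseteq\{1,\dots,n\}$, the modular form $F_S:=\D_\Phi((g_i)_{i\in S})$ is a cusp form. As $\ord h=1$, we get $F_S/\det Q\in\bM$. With suitable signs,
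\[
\D_\Phi(f_1,\dots,f_s)=\sum_S\pm\frac{F_S}{\det Q}\,\D\big(f_1,\dots,f_s,(g_i)_{i\notin S}\big).
\]
Indeed, both sides are alternating multi-linear forms in the $\cD^{(1)}_{k_i}f_i$, and they agree on the rows of the invertible matrix $Q$.
\end{proof}

\section{The $\CC$-algebras $\MM$ and $\QM$}

\subsection{Algebraic independence}
We use the Zariski density of monodromy, following the idea of Bertrand and Zudilin \cite{BZ03} for Siegel modular forms. The group $\SL_r(A)$ is Zariski dense in $\SL_r$, since it contains an infinite subgroup of each root subgroup.

\begin{proof}[Proof of Theorem \ref{T:poly}]
For $\omega=\omega_rz\in\widetilde\Omega^r$, put
\[
\Theta(\omega):=t(\omega_r)^{-1}\Pi(z)U(z)^{-1}\in\GL_r(\CC).
\]
By \eqref{E:J} and \eqref{E:Pi}, we have $\Theta(\gamma\omega)=\Theta(\omega)\gamma^{-1}$ for $\gamma\in\Gamma(1)$, and $\det\Theta(\omega)=c_0h(\omega)$.

Suppose that a polynomial $F$ satisfies $F(g_1(\omega),\dots,g_n(\omega),\Theta(\omega))=0$ for all $\omega$. The $g_i$ are $\Gamma(1)$-invariant on the cone. By density, the relation persists when $\Theta(\omega)$ is replaced by any matrix of determinant $c_0h(\omega)$. The surjectivity of \eqref{E:onto} then shows that $F$ vanishes on $\CC^n\times\GL_r(\CC)$, so $F=0$.

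Thus the $g_i(\omega)$ and the entries of $\Theta$ are $n+r^2$ algebraically independent functions. They lie in the field generated by $\omega_r$, $z_l$, $g_i(z)$, $E_l(z)$ and $Q_{il}(z)$. The number of these generators is $1+3n+n^2=n+r^2$, so they are algebraically independent too.
\end{proof}

\subsection{Hyperderivatives of quasi-modular forms}
For $\sigma\in\mathsf{P}$ with blocks $a,\mathbf{c},j$ as in \S\ref{S:vector}, put
\[
\sigma\cdot X:=\frac{aX}{j+\mathbf{c}X},\qquad\bJ(\sigma,X):=U(\sigma\cdot X)^{-1}\sigma U(X),
\]
where $U(X)$ has last column $\binom{X}{1}$. Given $\rho$, the rule
\begin{equation}\label{E:jetaction}
(\sigma\varphi)(\sigma\cdot X)=\rho(\bJ(\sigma,X))\varphi(X)
\end{equation}
defines an action of $\mathsf{P}$ on $V[[X]]$. Its quotient by the terms of degree $>d$ is a rational representation $\rho_d$.

\begin{lemma}\label{L:jetform}
The $d$-jet of a $\rho$-form $\Phi$ is a $\rho_d$-form of order at least $\ord\Phi$.
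\end{lemma}
\begin{proof}
Let $\sigma=\bJ(\gamma,z)$. From $U(z+X)=U(z)U(X)$ we get
\[
\gamma U(z+X)=U(\gamma\cdot z)\sigma U(X)=U(\gamma\cdot z+\sigma\cdot X)\bJ(\sigma,X).
\]
Hence $\gamma\cdot(z+X)=\gamma\cdot z+\sigma\cdot X$ and $\bJ(\gamma,z+X)=\bJ(\sigma,X)$. So $\Phi(\gamma\cdot z+\sigma\cdot X)=\rho(\bJ(\sigma,X))\Phi(z+X)$, which is the required functional equation. The order is controlled by Lemma \ref{L:cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quasi}(i)]
By \eqref{E:Pi}, each row of $\Pi$ is a form for a twist of the dual of the standard representation of $\mathsf{P}$. It is holomorphic at infinity, so $\MM\subseteq\QM$. The function $1/h$ is meromorphic at infinity, and Proposition \ref{P:frame} puts all meromorphic quasi-modular forms in $\MM[1/h]$. Stability follows from Lemma \ref{L:jetform}.

Finally, let $r=2$ and let $\Phi$ be holomorphic at infinity. By \eqref{E:EQ}, the map $\rho\left(\begin{smallmatrix}1&0\\E&1\end{smallmatrix}\right)\Phi$ transforms by $\rho(\diag(jJ,j))$. Its coordinates in a weight basis are weak modular forms of non-negative order, so they lie in $\bM$. Hence $\Phi$ has coordinates in $\bM[E]=\mathcal{M}_2$.
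\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quasi}(ii)]
Since $\QM[1/h]=\MM[1/h]$, it suffices to show that a proper ideal $\mathfrak{a}$ of $\MM[1/h]$ which is stable under all hyperderivatives is zero. Choose a $\CC$-algebra homomorphism $\ev:\MM[1/h]\to\CC$ killing $\mathfrak{a}$. By \eqref{E:onto}, there is $\omega=\omega_rz$ with $g_i(\omega)=\ev(g_i)$ and $h(\omega)=\ev(h)$. Put
\[
\sigma:=\ev(\Pi)^{-1}t(\omega_r)^{-1}\Pi(z)\in\mathsf{P}.
\]
Then $\det\sigma=1$. In the notation of Proposition \ref{P:frame}, we have $\ev(\mathbf{m})=\rho(t(\omega_r))^{-1}\mathbf{m}(z)$. Therefore $\ev(\Phi)=\rho(\sigma)\Phi(z)$ for every $\rho$ and every $\rho$-form $\Phi$ meromorphic at infinity.

Let $f=\xi(\Phi)\in\mathfrak{a}$. Apply the last identity to the jets of $\Phi$. As $\ev(\partial^\alpha f)=0$ for all $\alpha$, \eqref{E:jetaction} gives
\[
\xi\big(\rho(\bJ(\sigma,X))\Phi(z+X)\big)=0.
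\]
The entries of $\rho(\bJ(\sigma,X))$ are rational functions of $X$, regular at $X=0$. After clearing denominators, the identity theorem turns this into a polynomial relation for $X=z'-z$, valid for all $z'\in\Omega^r$, with coefficients in $\MM[1/h]$ evaluated at $z'$. By Theorem \ref{T:poly}, all its coefficients vanish. The constant coefficient gives $\xi(\rho(\sigma)\Phi)=0$ on $\Omega^r$.

Consequently $\xi(\rho(\sigma\bJ(\gamma,z'))\Phi(z'))=0$ for $z'\in\Omega^r$ and $\gamma\in\SL_r(A)$. By density, this holds for all $\gamma\in\SL_r(\CC)$ with $j(\gamma,z')\neq0$. Taking $\gamma=U(z')\sigma^{-1}U(z')^{-1}$, we have $\bJ(\gamma,z')=\sigma^{-1}$, and so $f(z')=0$.
\end{proof}

\subsection{The case $r\geq3$}
We begin with an explicit formula. For $r=2$ and $q=p$, it appears with a different normalization in \cite[\S1]{BP08}.

\begin{proposition}\label{P:explicit}
For $r\geq2$ and $1\leq i,l\leq n$, we have
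\[
\partial_l^{(q)}E_i=-E_iE_l^q+\frac{Q_{1i}Q_{nl}^q}{(\theta^q-\theta)\Delta}.
\]
\end{proposition}
\begin{proof}
Replace $z_l$ by $z_l+Y$. Since $(\lambda+aY)^{1-q^k}=(\lambda+aY)/(\lambda^{q^k}+a^{q^k}Y^{q^k})$, the series $\Eis_{q^k-1}$ is linear in $Y$ modulo $Y^{q^k}$. By \eqref{E:rec}, each $g_b$ involves only $1$, $Y$ and $Y^q$ modulo $Y^{q+1}$. As $g_1=(\theta^q-\theta)\Eis_{q-1}$, comparing coefficients of $Y^q$ gives
\[
(\theta^q-\theta)\partial_l^{(q)}g_b=g_{b-1}^q\,\partial_l^{(q)}g_1+g_1(\partial_lg_{b-1})^q\qquad(b\geq2).
\]
The case $b=r+1$ yields $\partial_l^{(q)}g_1=-g_1E_l^q$. The case $b=r$ then yields
\[
H:=\partial_l^{(q)}\Delta=g_1Q_{nl}^q/(\theta^q-\theta).
\]
We have $\partial_i\partial_l\Delta=0$ by \cite[\S5.3]{CG22}. So, modulo $Y^{q+1}$, the function $E_i$ becomes
\[
\frac{E_i+\Delta^{-1}(\partial_iH)Y^q}{1+E_lY+\Delta^{-1}HY^q}.
\]
Its coefficient of $Y^q$ is $-E_iE_l^q+\Delta^{-1}(\partial_iH-E_iH)$. Since $\partial_i$ kills $q$-th powers, the formula follows.
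\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quasi}(iii)]
If $\partial_l^{(q)}E_i$ were in $\MM$, then $\det Q$ would divide the monomial $Q_{1i}Q_{nl}^q$ in the polynomial ring of Theorem \ref{T:poly}. This is impossible for $n\geq2$.

Now let $F$ be a non-constant modular form for $\Gamma(1)$. Suppose that all its hyperderivatives lie in a finitely generated subalgebra $\mathcal{A}\subseteq\QM$. Permuting $z_1,\dots,z_n$ changes $F$ at most by a sign, so $F$ depends on $z_1$. Fix $w$ such that the $u$-expansion $\sum F_i(w)u^i$ is not constant. We will bound $\partial_1^{(d)}F$ on $\II$ from above and from below.

For $f=\xi(\Phi)\in\QM$ and an indeterminate $y$, put $f^y:=\xi(\rho(\iota(y,0,\dots,0))\Phi)$. This is a polynomial in $y$, whose value at $a\in A$ is $f(z_1+az_2,w)$. Hence it depends only on $f$, and $f\mapsto f^y$ is a $\CC$-algebra homomorphism. By Proposition \ref{P:asym}(ii),
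\[
f^y=\xi(\Phi_\infty)+\xi\big(\rho(\iota(y,0,\dots,0))(\Phi-\Phi_\infty)\big),\qquad\Phi-\Phi_\infty=O(|u|^\delta).
\]
So there is a rational $\epsilon>0$ such that $f^y$ is bounded for large $z_1\in\II$ and $|y|\leq|u|^{-\epsilon}$. One $\epsilon$ serves for finitely many generators of $\mathcal{A}$, and hence for every element of $\mathcal{A}$.

The invariance of $F$ under $z_1\mapsto z_1+az_2$ gives
\[
(\partial_2^{(d)}F)^y=\sum_{i=0}^d(-y)^i\,\partial_1^{(i)}\partial_2^{(d-i)}F.
\]
Applying Cauchy's inequality in $y$ to the top coefficient, we obtain on $\II$
\begin{equation}\label{E:decay}
\partial_1^{(d)}F=O(|u|^{\epsilon d})\qquad\text{for every }d\geq0.
\end{equation}

On the other hand, replacing $z_1$ by $z_1+Y$ turns $u$ into $u/(1+ue_w(Y))$. For small $u$ and $Y$ it follows that
\[
F(z_1+Y,w)=\sum_{b\geq0}G_b(e_w(Y))u^b
\]
with polynomials $G_b$. Some $G_b$ is non-constant, since $F(\cdot,w)$ is not locally constant. The entire function $G_b(e_w(Y))$ is then non-constant and $A$-periodic, so it is not a polynomial in $Y$. Thus, for infinitely many $d$, the $u$-series of $\partial_1^{(d)}F(\cdot,w)$ has a non-zero coefficient at $u^b$. This contradicts \eqref{E:decay} as soon as $d>b/\epsilon$.

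Finally, $\QM$ contains all the hyperderivatives of $h$, so it is not finitely generated.
\end{proof}

\end{document}
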